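# Exact duality and completeness of the double-row transfer matrix for open set-theoretic spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doikou and Smoktunowicz showed that all but one of the coefficients of the double-row transfer matrix of an involutive R-matrix lie in the type B Hecke algebra. They also showed that this algebra commutes with a finite boundary algebra. We prove that both statements are as strong as they could be. The boundary algebra is the full commutant of the Hecke algebra, and the transfer matrix generates a maximal commutative subalgebra of the Hecke algebra. Every eigenspace of the transfer matrix is a single irreducible multiplet of the boundary algebra, and this determines all symmetries of the chain. The results hold for every length, rank and nonzero boundary coupling, including the homogeneous chain. They follow from a simple spectrum theorem in the group algebra of the hyperoctahedral group.

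## 1. Setting and results

### 1.1 The chain

Let $V=\mathbb C^n$, and let $\check r\in\operatorname{End}(V\otimes V)$ satisfy the braid relation and $\check r^2=1$. Write $\check r=\sum_{k,l}\check r_{kl}\otimes e_{kl}$. We assume that $\check r$ is *skew-invertible*, meaning that the $n^2$ matrices $\check r_{kl}$ form a basis of $\operatorname{End}V$. There is then a unique matrix $C$ with $\operatorname{tr}_2(C_2\check r)=I$.

The hypothesis of [DS, Proposition 5.2] is
$$\operatorname{tr}_2\check r=I. \tag{1}$$
It holds for every finite, involutive, non-degenerate set-theoretic solution [DS, Lemma 5.1]. By Lemma 1 below it implies skew-invertibility, with $C=I$.

Let $b\in\operatorname{End}V$ satisfy $b^2=I$ and the reflection equation, which says that $b\otimes I$ commutes with $\check r(b\otimes I)\check r$. Fix $c\in\mathbb C\setminus\{0\}$. The boundary matrix is $I+cu\,b$.

This covers the nontrivial boundary matrices of [DS] for every Hecke parameter $Q$ with $Q^2\ne-1$. Indeed, if $\mathrm b^2=\kappa\mathrm b+1$ with $\kappa=Q-Q^{-1}$, take $b=(2\mathrm b-\kappa)/(Q+Q^{-1})$ and rescale $c$. The free boundary is the case $b=I$.

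Let $W_N$ be the group of signed permutations, with Coxeter generators $s_0$ and $s_j=(j,j+1)$, $1\le j<N$. The sign changes are $b_1=s_0$ and $b_{j+1}=s_jb_js_j$. The assignment $s_0\mapsto b\otimes I^{\otimes(N-1)}$, $s_j\mapsto\check r_{j,j+1}$ defines a representation $\rho$ of $W_N$ on $V^{\otimes N}$.

For variables $x=(x_1,\dots,x_N)$ define
$$R_j(u)=1+us_j,\qquad K(u)=1+cus_0,$$
$$M_0=K(u),\qquad M_j(u;x)=R_j(u-x_j)\,M_{j-1}(u;x)\,R_j(u+x_j),$$
$$S(u;x)=\sum_{j=0}^{N-1}M_j(u;x)\prod_{k=j+2}^N(u^2-x_k^2)\ \in\ \mathbb CW_N[u,x]. \tag{2}$$
For inhomogeneities $\theta\in\mathbb C^N$, the double-row monodromy and transfer matrices are
$$\mathcal T(u)=\rho(M_N(u;\theta))=\mathcal T^{(0)}u^{2N+1}+\mathcal T^{(1)}u^{2N}+\cdots,\qquad t(u)=\operatorname{tr}_{N+1}\big(C_{N+1}\mathcal T(u)\big).$$

Under (1), these are Sklyanin's operators [Sk] as used in [DS, §5], with the auxiliary space placed at site $N+1$. To see this, move all flips in the one-row monodromy to the right. They form a cyclic shift, which cancels against its inverse in the second row and carries $K$ to site 1. The chain studied in [DS] is the homogeneous one, $\theta=0$.

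We consider three unital subalgebras of $\operatorname{End}V^{\otimes N}$:

- the Hecke algebra $\mathcal H=\rho(\mathbb CW_N)$;
- the boundary algebra $\mathcal G$, generated by the auxiliary-space entries of $\mathcal T^{(0)}$ and $\mathcal T^{(1)}$;
- the algebra of charges $\mathcal A$, generated by the coefficients of $t(u)$.

Eigenvectors of $t(u)$ or $S(u;\theta)$ always mean common eigenvectors for all $u$. Eigenvalues are therefore polynomials in $u$.

### 1.2 Previous results

Doikou and Smoktunowicz [DS, Propositions 5.2 and 5.4] proved that all coefficients of $t(u)$ except the leading one lie in $\mathcal H$, and that $\mathcal G$ commutes with $\mathcal H$ when $Q=1$. They deduced that $\mathcal G$ commutes with the whole of $t(u)$ when $b=I$ or when $\check r$ is a Lyubashenko solution.

Isaev and Ogievetsky [IO] and Isaev and Kirillov [IK] constructed commuting transfer matrices inside affine Hecke algebras. The trigonometric versions of (2), of formula (4) below, and of the exchange relations in Lemma 3 are in [IK]. These papers do not prove maximality or simplicity of the spectrum in general.

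Without a boundary, the symmetric group representation of a set-theoretic solution is equivalent to that of the flip [ESS]; see also [Do, LPW]. Gurevich and Saponov [GS] give a type A Schur–Weyl duality for skew-invertible Hecke symmetries.

For *periodic* XXX chains, Mukhin, Tarasov and Varchenko [MTV1, MTV2] proved that the homogeneous transfer matrix generates a maximal commutative subalgebra of $\mathbb C\mathfrak S_N$ with simple spectrum. See [CLV] for supersymmetric periodic chains. The introduction of [MTV2] asks for analogues for other Weyl groups and points to reflecting boundary conditions.

For *open* chains with the ordinary R-matrix, Maillet and Niccoli [MN] proved simplicity of the spectrum by separation of variables. Their results require generic, pairwise distinct inhomogeneities and conditions on the boundary matrices, so they exclude $\theta=0$.

### 1.3 New results

Call $\theta$ *non-resonant* if
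$$\theta_i\pm\theta_j\notin\{1,-1\}\quad(i\ne j),\qquad c\theta_i\notin\{1,-1\}. \tag{3}$$
The homogeneous point $\theta=0$ is non-resonant for every $c$. By the *real case* we mean $c\in\mathbb R\setminus\{0\}$ and $\theta\in(i\mathbb R)^N$. There (3) is automatic.

**Theorem A.** Let $\check r,b,c$ be as in §1.1, let $N\ge1$, and let $\theta$ be non-resonant.

**(a)** We have
$$t(u)=(\operatorname{tr}C+2u)\,\rho(S(u;\theta))+\operatorname{tr}\big(C(I+cub)\big)\prod_{j=1}^N(u^2-\theta_j^2). \tag{4}$$
In particular $\mathcal A\subset\mathcal H$, and the coefficient excluded in [DS] is a scalar.

**(b)** The algebras $\mathcal G$ and $\mathcal H$ are each other's full commutants.

**(c)** Every eigenspace of $t(u)$ is an irreducible $\mathcal G$-module. The algebra $\mathcal A$ is maximal commutative in $\mathcal H$. The algebra of all operators commuting with $t(u)$ for every $u$ is exactly $\mathcal G\mathcal A$. In the real case, $\mathcal A$ is diagonalizable.

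**(d)** Assume (1), and let $n_\pm$ be the multiplicities of the eigenvalues $\pm1$ of $b$. One change of basis, independent of $u,c,\theta$, turns $t(u)$ into the transfer matrix of the ordinary $\mathfrak{gl}_n$ chain with $b=\operatorname{diag}(1^{n_+},(-1)^{n_-})$. It turns $\mathcal G$ into the image of $U(\mathfrak{gl}_{n_+}\oplus\mathfrak{gl}_{n_-})$.

In the real case the degeneracies are as follows. Let $\mu,\nu$ be partitions with at most $n_+$ and $n_-$ rows, with $|\mu|+|\nu|=N$. Exactly $\binom N{|\mu|}f^\mu f^\nu$ distinct eigenvalues have as eigenspace the irreducible module of highest weight $(\mu,\nu)$. Here $f^\mu$ is the number of standard tableaux of shape $\mu$. There are no other eigenvalues.

The main ingredient is the following universal statement.

**Theorem B.** Let $c\neq0$ and let $\theta$ be non-resonant. Let $\mathbb U$ be the direct sum of all irreducible $W_N$-modules, each taken once. Every eigenspace of $S(u;\theta)$ on $\mathbb U$ is one-dimensional. The coefficients of $S(u;\theta)$ generate a maximal commutative subalgebra of $\mathbb CW_N$, of dimension $\dim\mathbb U$. In the real case this subalgebra is diagonalizable.

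Part (a) adapts [IO, IK], and part (b) is classical when $\check r$ is the flip. The new results are (b) for general $(\check r,b)$, parts (c) and (d), and Theorem B.

To my knowledge, Theorem B is new even for the homogeneous open Heisenberg chain. With free ends, it shows that $t(u)$ has exactly $\binom N{\lfloor N/2\rfloor}$ eigenvalues, one for each $\mathfrak{su}_2$ multiplet. With any nonzero real field at one end, $t(u)$ has $2^N$ distinct eigenvalues.

## 2. Partial traces

In §§2–3 we omit $\rho$ and identify an operator $G$ on $V^{\otimes k}$ with $G\otimes I$. The next two lemmas belong to the standard theory of Hecke symmetries (cf. [Gu, IO]). We include proofs.

**Lemma 1.** Condition (1) implies that $\check r$ is skew-invertible.

*Proof.* Let $a_k$ be the antisymmetrizing idempotent of $\mathfrak S_k$, acting on $V^{\otimes k}$. From $ka_k=a_{k-1}(1-(k-1)s_{k-1})a_{k-1}$ and (1) we get
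$$\operatorname{tr}_ka_k=\tfrac{n-k+1}{k}\,a_{k-1}.$$
Thus $a_k$ has rank $\binom nk$.

Let $\omega=\sum_k\omega_k\otimes e_k$ span the image of $a_n$. The image of $\operatorname{tr}_na_n=a_{n-1}/n$ has dimension $n$ and lies in the span of the $\omega_k$. Hence $\omega_1,\dots,\omega_n$ are linearly independent.

For $1\le i<n$ we have $s_i(s_n\cdots s_1)=(s_n\cdots s_1)s_{i+1}$. Therefore $s_n\cdots s_1(v\otimes\omega)=\omega\otimes\phi v$ for some invertible $\phi\in\operatorname{End}V$. Apply $s_n$, put $v=\phi^{-1}e_l$, and take the component of $e_k$ in the last factor. This gives
$$(I^{\otimes(n-1)}\otimes\check r_{kl})\,\omega=s_{n-1}\cdots s_1(\phi^{-1}e_l\otimes\omega_k).$$
The $n^2$ vectors on the right are linearly independent, so the $\check r_{kl}$ are too. ∎

**Lemma 2.** For $X\in\operatorname{End}V$ we have $\operatorname{tr}_2(C_2\check rX_1\check r)=\operatorname{tr}(CX)\,I$.

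*Proof.* By skew-invertibility, $X=\operatorname{tr}_1(Y_1\check r)$ for some $Y$. Then $\operatorname{tr}(CX)=\operatorname{tr}Y$. On $V^{\otimes3}$,
$$\operatorname{tr}_3(C_3s_2X_2s_2)=\operatorname{tr}_{1,3}(Y_1C_3s_2s_1s_2)=\operatorname{tr}_{1,3}(Y_1C_3s_1s_2s_1)=\operatorname{tr}_1(Y_1s_1^2)=\operatorname{tr}(Y)\,I.\qquad∎$$

*Proof of Theorem A(a).* Let $t_N$ be the transfer matrix on $N$ sites. Expand
$$M_N=(1+(u-\theta_N)s_N)\,M_{N-1}\,(1+(u+\theta_N)s_N).$$
The definition of $C$ and Lemma 2 give
$$t_N=(\operatorname{tr}C+2u)M_{N-1}+(u^2-\theta_N^2)\,t_{N-1},\qquad t_0=\operatorname{tr}\big(C(I+cub)\big).$$
Iteration gives (4). ∎

## 3. The double commutant

We prove Theorem A(b). Put $Z_1=0$ and
$$Z_{N+1}=\sum_{j=1}^N(b_j+b_{N+1})\,(j,N+1)=s_NZ_Ns_N+b_Ns_N+s_Nb_N. \tag{5}$$
The recursion for $M_N$ gives $\mathcal T^{(0)}=cb_{N+1}$ and $\mathcal T^{(1)}=1+cZ_{N+1}$, because the terms containing $\theta$ cancel.

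Write $[F]$ for the span of the entries of an operator $F$ with respect to the last tensor factor. A product of subspaces means the span of the products. Then $\mathcal G=\mathcal G_N$ is generated by
$$\mathcal U_N=[b_{N+1}]+[Z_{N+1}].$$
Let $\mathcal E=I^{\otimes(N-1)}\otimes\operatorname{End}V$. Skew-invertibility says that $[s_N]=\mathcal E$.

Let $\operatorname{Av}F=|W_N|^{-1}\sum_{w\in W_N}wFw^{-1}$. The element $b_{N+1}$ commutes with $W_N$, and
$$b_{N+1}Z_{N+1}=\sum_{j=1}^N(1+b_jb_{N+1})(j,N+1)=2N\operatorname{Av}s_N.$$
Hence $Z_{N+1}$ commutes with $W_N$, and so does $\mathcal G_N$. Taking entries also gives
$$\operatorname{Av}\mathcal E\subset\mathcal G_N. \tag{6}$$

We claim that
$$\mathcal U_N\mathcal E=\mathcal Eb_N\mathcal E+\mathcal EZ_N\mathcal E=\mathcal U_{N-1}\otimes\operatorname{End}V. \tag{7}$$
The second equality is immediate. The inclusion $\subset$ in the first follows from $b_{N+1}=s_Nb_Ns_N$ and (5). For the reverse inclusion, take entries in factor $N+1$:
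$$\mathcal Eb_N=[s_Nb_N]=[b_{N+1}s_N]\subset\mathcal U_N\mathcal E.$$
In particular $b_N\in\mathcal U_N\mathcal E$, and therefore
$$\mathcal EZ_N=[s_NZ_N]=[Z_{N+1}s_N-b_N-b_{N+1}]\subset\mathcal U_N\mathcal E.$$
This proves (7).

By (7), $\mathcal E\,\mathcal U_N\subset\mathcal U_N\mathcal E$. So $\mathcal G_N\mathcal E$ is an algebra, and by (7) it contains $\mathcal G_{N-1}\otimes\operatorname{End}V$.

We now show by induction that $\mathcal G_N$ is the commutant of $W_N$, starting from $\mathcal G_0=\mathbb C$. If $F$ commutes with $W_N$, it commutes with $W_{N-1}$. Hence $F\in\mathcal G_{N-1}\otimes\operatorname{End}V\subset\mathcal G_N\mathcal E$. By (6),
$$F=\operatorname{Av}F\in\mathcal G_N\operatorname{Av}\mathcal E\subset\mathcal G_N.$$
Since $\mathcal H$ is semisimple, it is in turn the commutant of $\mathcal G$. ∎

## 4. Exchange operators

From now on $W=W_N$. It acts on $\mathbb C(x)$ by automorphisms $\pi_w$. The generator $\pi_0$ negates $x_1$, and $\pi_i$ swaps $x_i$ and $x_{i+1}$. Let $\varepsilon=\pi_{b_N}$, which negates $x_N$. Put
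$$\alpha_0=cx_1,\qquad\alpha_i=x_{i+1}-x_i\ \ (i\ge1),\qquad\sigma_i=\frac{1+\alpha_is_i}{1+\alpha_i}\,\pi_i.$$
For any $W$-module $U$, the $\sigma_i$ act on $U\otimes\mathbb C(x)$. Here $s_i$ acts on $U$ and $\pi_i$ acts on functions.

We use the standard Yang–Baxter and reflection identities
$$R_i(u)R_{i+1}(u+v)R_i(v)=R_{i+1}(v)R_i(u+v)R_{i+1}(u), \tag{8}$$
$$R_1(u-v)K(u)R_1(u+v)K(v)=K(v)R_1(u+v)K(u)R_1(u-v). \tag{9}$$
Together with $(1+\alpha s_i)(1-\alpha s_i)=1-\alpha^2$, they say that the $\sigma_i$ satisfy the Coxeter relations. We obtain an action $w\mapsto\sigma_w=\Gamma_w(x)\pi_w$, with $\Gamma_w\in\mathbb CW\otimes\mathbb C(x)$.

Write $b_N=s_{N-1}\cdots s_1s_0s_1\cdots s_{N-1}$ as $s_{i_1}\cdots s_{i_{2N-1}}$. The linear forms $\beta_k=\pi_{i_1}\cdots\pi_{i_{k-1}}\alpha_{i_k}$ are, in order,
$$x_N-x_{N-1},\ \dots,\ x_N-x_1,\ \ cx_N,\ \ x_N+x_1,\ \dots,\ x_N+x_{N-1}. \tag{10}$$
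By (2), $S(\pm x_N;x)=M_{N-1}(\pm x_N;x)$. Hence
$$\sigma_{b_N}=m^{-1}S(x_N;x)\,\varepsilon,\qquad m=\prod_k(1+\beta_k). \tag{11}$$
Note also that $S(u;x)$ is even in $x_N$.

**Lemma 3.** Each $\sigma_w$ commutes with $S(u;x)$. Moreover $[S(u;x),S(v;x)]=0$.

*Proof.* The operator $\sigma_0$ commutes with $M_0$. It commutes with $M_1$ by (9) with $v=x_1$. It therefore commutes with every $M_j$, and with $S$.

Let $i\ge1$. Two applications of (8) show that $\sigma_i$ commutes with $M_{i+1}$, since $s_{i+1}$ commutes with $M_{i-1}$. Hence $\sigma_i$ commutes with $M_j$ for $j\ge i+1$. It clearly does so for $j\le i-2$. For all these $j$, the scalar factor in (2) is $\pi_i$-invariant.

Up to an invariant scalar factor, the two remaining terms of (2) sum to $M_i+(u^2-x_{i+1}^2)M_{i-1}$. Write $M_{i-1}=X_++X_-$ with $s_iX_\pm=\pm X_\pm s_i$. Neither part involves $x_i$ or $x_{i+1}$. The sum equals
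$$\big((1+us_i)^2+u^2-x_i^2-x_{i+1}^2\big)X_++\big(1-(x_i+x_{i+1})s_i\big)(1+\alpha_is_i)X_-.$$
The first term commutes with $\sigma_i$. So does the second, because the product of $(1+\alpha_is_i)\pi_i$ and $(1+\alpha_is_i)X_-$ in either order is $(1-\alpha_i^2)X_-\pi_i$. This proves the first claim.

Since $S(u;x)$ also commutes with $\varepsilon$, (11) shows that it commutes with $S(x_N;x)$. Conjugating by the $\sigma_w$, it commutes with $S(v;x)$ at all $2N$ values $v=\pm x_j$. The degree of $S(v;x)$ in $v$ is at most $2N-1$, so the commutator vanishes identically. ∎

## 5. An eigenvector generates an irreducible module

**Proposition 4.** Let $c\ne0$ and let $\theta$ be non-resonant. Suppose that a $W$-module $U$ is generated by a vector $v\neq0$ with $S(u;\theta)v=\Lambda(u)v$. Then $U$ is irreducible.

The proof attaches to $v$ a space of dimension at most $N!$. It then shows that this dimension would be at least $2\cdot N!$ if $U$ were reducible.

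The use of invariants of a deformed Weyl group action, followed by passage to leading terms, is inspired by [MTV1]. Step 5 adapts the trace argument of Etingof and Ginzburg for rational Cherednik algebras [EG]. A related link between dimension and cyclicity appears in [Be].

### Step 1. Extending the eigenvector

Let $\Omega=W\theta$, and let $\mathcal O$ be the ring of rational functions regular at every point of $\Omega$. Let $\mathcal I\subset\mathcal O$ be the ideal generated by the $W$-invariant functions that vanish at $\theta$.

Every element of $\mathcal O$ can be written with an invariant denominator that is nonzero at $\theta$. By Chevalley's theorem, $\mathbb C[x]$ is free of rank $|W|$ over its invariants. Hence
$$\dim\mathcal O/\mathcal I\le2^NN!. \tag{12}$$
The divided differences
$$\delta_i=\alpha_i^{-1}(1-\pi_i),\qquad\partial=(2x_N)^{-1}(1-\varepsilon)$$
preserve $\mathbb C[x]$ and are $\mathcal O^W$-linear. So they preserve $\mathcal O$ and $\mathcal I$. The definition of $\delta_0$ uses $c\ne0$.

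By (3), all $1\pm\alpha_i$ and their $W$-translates are units of $\mathcal O$. Thus the $\sigma_w$ act on $U\otimes\mathcal O$. For $p\in\Omega$ we have $(\sigma_wF)(p)=\Gamma_w(p)F(w^{-1}p)$, with $\Gamma_w(p)$ invertible.

If $s_i$ fixes $p$, then $\alpha_i(p)=0$, so $(\sigma_iF)(p)=F(p)$. By conjugation, the same holds for any reflection fixing $p$. The stabilizer $W_\theta$ is generated by reflections. Hence $(\sigma_wF)(\theta)=F(\theta)$ for all $w\in W_\theta$.

Choose a polynomial $f$ equal to $1$ at $\theta$ and to $0$ on the rest of $\Omega$. For $v'\in U$, put
$$\Psi_{v'}=|W_\theta|^{-1}\sum_{w\in W}\sigma_w(v'\otimes f).$$
This element is $\sigma$-invariant and satisfies $\Psi_{v'}(\theta)=v'$.

Let $v'$ run through a basis of $U$. By invariance, the values $\Psi_{v'}(p)$ form a basis of $U$ at every $p\in\Omega$. So the $\Psi_{v'}$ form an $\mathcal O$-basis of $U\otimes\mathcal O$. A $\sigma$-invariant element has $W$-invariant coordinates in this basis. Consequently, *a $\sigma$-invariant element that vanishes at $\theta$ lies in $U\otimes\mathcal I$.*

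Put $\Psi=\Psi_v$. It vanishes nowhere on $\Omega$. By Lemma 3, each coefficient of $(S(u;x)-\Lambda(u))\Psi$ is $\sigma$-invariant, and it vanishes at $\theta$. Therefore, coefficientwise in $u$,
$$S(u;x)\Psi\equiv\Lambda(u)\Psi\pmod{U\otimes\mathcal I}. \tag{13}$$

### Step 2. Making the extension even in $x_N$

Apply $\varepsilon$ to $\sigma_{b_N}\Psi=\Psi$ and use (11). This gives $S(-x_N;x)\Psi=\varepsilon(m)\,\varepsilon\Psi$. Setting $u=-x_N$ in (13), we obtain
$$\varepsilon\Psi\equiv y\Psi,\qquad y=\Lambda(-x_N)/\varepsilon(m)\in\mathcal O.$$
If $p\in\Omega$ has $p_N=0$, evaluation at $p$ gives $y(p)=1$.

It follows that, for all but finitely many $\zeta\in\mathbb C$, the function
$$g=(1+y)+\zeta x_N(1-y)$$
vanishes nowhere on $\Omega$, and is thus a unit of $\mathcal O$. Fix such a $\zeta$ and put $\Phi=(1+\varepsilon)\big((1+\zeta x_N)\Psi\big)$. Then
$$\varepsilon\Phi=\Phi,\qquad\Phi\equiv g\Psi\pmod{U\otimes\mathcal I}. \tag{14}$$

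### Step 3. The space of relations

Let $\Delta=\mathbb C[x]\otimes U^*$, graded by polynomial degree. Let $\hat w=\pi_w\otimes w$ denote the diagonal action of $W$ on it. Define
$$J=\{F\in\Delta:\langle F,\Psi\rangle\in\mathcal I\}.$$
This is a $\mathbb C[x]$-submodule, of codimension at most $2^NN!$ by (12).

By (14), we may replace $\Psi$ by $\Phi$ in the definition of $J$. Since $\Phi$ is even in $x_N$, we have $\langle\partial F,\Phi\rangle=\partial\langle F,\Phi\rangle$. So *$J$ is stable under $\partial$.*

The equation $\sigma_i\Psi=\Psi$ rearranges to $(\pi_i+\delta_i)\Psi=s_i\Psi$. We also have the Leibniz rule
$$(\pi_i+\delta_i)(f\varphi)=(\pi_if)\,(\pi_i+\delta_i)\varphi+(\delta_if)\,\varphi.$$
Put $T_i=\hat s_i+\delta_i\otimes1$. The two identities give
$$(\pi_i+\delta_i)\langle F,\Psi\rangle=\langle T_iF,\Psi\rangle.$$
So *$J$ is stable under $T_0,\dots,T_{N-1}$.*

On the constants $U^*$, the operator $T_i$ acts as $s_i$. Thus $J\cap U^*$ is a $W$-submodule, and it annihilates $\Psi(\theta)=v$. Since $v$ generates $U$,
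$$J\cap U^*=0. \tag{15}$$

### Step 4. Leading terms

Let $\bar J$ be the span of the top-degree components of the elements of $J$. It is graded and has the same codimension as $J$. By (15), its degree zero part vanishes.

Suppose an operator $X_d+X_{d-1}+\cdots$ preserves $J$, where $X_k$ is homogeneous of degree $k$. Then $X_d$ preserves $\bar J$. Hence $\bar J$ is stable under all $x_j$, all $\hat w$, and $\partial$. It is then stable under the conjugates $\partial_j=(2x_j)^{-1}(1-\pi_{b_j})$ of $\partial$, and under $\pi_{b_j}\otimes1=1-2x_j\partial_j$.

Put
$$z_j=x_j^2,\qquad P=\mathbb C[z]\otimes U^*,\qquad J_0=\bar J\cap P.$$
The space $\bar J$ splits according to parity in each variable. The operators $x_j$ and $\partial_j$ identify each of the $2^N$ parity components with $J_0$. Thus
$$\bar J=\bigoplus_{A\subset\{1,\dots,N\}}\Big(\prod_{j\in A}x_j\Big)J_0,\qquad\text{so}\qquad\dim P/J_0\le N!. \tag{16}$$

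We need one more family of operators. Let
$$B=T_{N-1}\cdots T_1T_0T_1\cdots T_{N-1}=\hat b_N+B_{-1}+B_{-2}+\cdots$$
be the decomposition by degree. Since $\varepsilon\partial=\partial=-\partial\varepsilon$, the operators $\partial$ and $\hat b_N$ anticommute. So $\partial B+B\partial$, which preserves $J$, has no component of degree greater than $-2$. Hence $\partial B_{-1}+B_{-1}\partial$ preserves $\bar J$.

To compute $B_{-1}$, replace one factor $\hat s_{i_k}$ of $\hat b_N$ by $\delta_{i_k}\otimes1$ and sum over $k$. Using $(\delta_i\otimes1)\hat s_i=-\delta_i\otimes s_i$, we get
$$B_{-1}=-\sum_k\Big(\frac{1-\pi_{r_k}}{\beta_k}\otimes r_k\Big)\hat b_N.$$
Here $r_k$ is the reflection in the form $\beta_k$ of (10). It equals $(j,N)$ for $x_N-x_j$, equals $b_N$ for $cx_N$, and equals $(j,N)b_jb_N$ for $x_N+x_j$. For $f\in\mathbb C[z]$ and $\xi\in U^*$, this gives
$$B_{-1}(f\otimes\xi)=-\sum_{j<N}\frac{f-\pi_{(j,N)}f}{z_N-z_j}\Big((x_N+x_j)\otimes(j,N)b_N\xi+(x_N-x_j)\otimes(j,N)b_j\xi\Big).$$

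Define the Dunkl-type operators
$$Y_i=\sum_{j\ne i}\frac{1-\pi_{(i,j)}}{z_i-z_j}\otimes(i,j)(b_i+b_j)\quad\text{on }P.$$
Since $\partial P=0$ and $\partial(x_N\pm x_j)=1$, the operator $\partial B_{-1}+B_{-1}\partial$ restricts on $P$ to $-Y_N$. So $Y_N$ preserves $J_0$. Conjugating by permutations, *every $Y_i$ preserves $J_0$.*

Let $W$ act diagonally on $P$. Directly from the definition, each $b_k$ commutes with all $z_j$ and all $Y_i$, and
$$[z_j,Y_i]=(i,j)(b_i+b_j)\qquad(i\ne j). \tag{17}$$

### Step 5. A lower bound on dimension

*Let $D$ be a finite-dimensional subquotient of $P$ for the action of $W$, the $z_j$ and the $Y_i$. Then $N!$ divides $\dim D$.*

To prove this, decompose $D=\bigoplus_\eta D_\eta$, where $\eta\in\{\pm1\}^N$ and $b_k$ acts on $D_\eta$ by $\eta_k$. Let $1\ne\gamma\in\mathfrak S_N$. Only the $D_\eta$ with $\eta$ constant on the cycles of $\gamma$ contribute to $\operatorname{tr}_D\gamma$.

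Choose $i$ with $j=\gamma(i)\ne i$, and put $h=\gamma\cdot(i,j)$. Then $h$ fixes $j$, so it commutes with $z_j$. For a contributing $\eta$ we have $\eta_i=\eta_j$, and $D_\eta$ is stable under $h$, $z_j$ and $Y_i$. By (17),
$$2\eta_i\operatorname{tr}_{D_\eta}\gamma=\operatorname{tr}_{D_\eta}\big(h[z_j,Y_i]\big)=\operatorname{tr}_{D_\eta}[z_j,hY_i]=0.$$
So the character of $\mathfrak S_N$ on $D$ vanishes away from the identity. Therefore $\dim D=N!\,\dim D^{\mathfrak S_N}$.

### Step 6. Conclusion

Suppose $U^*$ has a proper nonzero submodule $U'$. Then $P'=\mathbb C[z]\otimes U'$ is stable under $W$, the $z_j$ and the $Y_i$. The graded subquotients
$$(P'+J_0)/J_0\qquad\text{and}\qquad P/(P'+J_0)$$
have degree zero parts $U'$ and $U^*/U'$, so both are nonzero. By Step 5, $\dim P/J_0\ge2\cdot N!$. This contradicts (16). Hence $U^*$ is irreducible, and so is $U$. ∎

## 6. Proofs of the theorems

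**Proof of Theorem B.** Write $\mathbb U=\bigoplus_\lambda U_\lambda$. An eigenspace of $S(u;\theta)$ is the direct sum of its intersections with the $U_\lambda$.

Suppose an eigenspace has dimension at least two. Then it contains linearly independent vectors $v\in U_\lambda$ and $v'\in U_{\lambda'}$, where $\lambda=\lambda'$ is allowed. Since $\mathbb CW=\bigoplus_\lambda\operatorname{End}U_\lambda$, the eigenvector $(v,v')$ generates the external direct sum $U_\lambda\oplus U_{\lambda'}$. This contradicts Proposition 4. So all eigenspaces are one-dimensional.

Now let $\mathbb U'$ be the sum of any nonempty set of the $U_\lambda$. Let $\mathcal B\subset\operatorname{End}\mathbb U'$ be the unital algebra generated by the coefficients of $S(u;\theta)$. It is commutative by Lemma 3.

For each maximal ideal $\mathfrak p$ of $\mathcal B$, the space $(\mathbb U')^*/\mathfrak p(\mathbb U')^*$ is dual to an eigenspace, so it has dimension at most one. Apply Nakayama's lemma to each local factor of $\mathcal B$. It shows that the faithful module $(\mathbb U')^*$ is cyclic, hence isomorphic to $\mathcal B$. Therefore
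$$\dim\mathcal B=\dim\mathbb U',\qquad\operatorname{End}_{\mathcal B}\mathbb U'=\mathcal B. \tag{18}$$
Taking $\mathbb U'=\mathbb U$ gives maximality and the dimension.

In the real case, give $\mathbb U$ a $W$-invariant Hermitian inner product. For real $u$ we have $R_j(u-\theta_j)^*=R_j(u+\theta_j)$ and $K(u)^*=K(u)$. By (2), $S(u;\theta)$ is self-adjoint. Its commuting coefficients are therefore simultaneously diagonalizable. ∎

**Proof of Theorem A(c).** By (b),
$$V^{\otimes N}=\bigoplus_\lambda U_\lambda\otimes L_\lambda,\qquad\mathcal H=\bigoplus_\lambda\operatorname{End}U_\lambda\otimes1,\qquad\mathcal G=\bigoplus_\lambda1\otimes\operatorname{End}L_\lambda,$$
where $\lambda$ runs over the irreducible $W$-modules that occur.

By (4), $t(u)$ and $\rho(S(u;\theta))$ generate the same unital algebra and have the same eigenspaces. By Theorem B, each eigenspace has the form $\mathbb Cv\otimes L_\lambda$ for a single $\lambda$. It is thus an irreducible $\mathcal G$-module. Diagonalizability in the real case also follows from Theorem B.

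Apply (18) to the sum of the $U_\lambda$ that occur. It shows that $\mathcal A$ is maximal commutative in $\mathcal H$ and contains the projections onto the summands $U_\lambda\otimes L_\lambda$. It also shows that the image $\mathcal A_\lambda$ of $\mathcal A$ in $\operatorname{End}U_\lambda$ is its own commutant. The commutant of $\mathcal A$ in $\operatorname{End}V^{\otimes N}$ is therefore
$$\bigoplus_\lambda\mathcal A_\lambda\otimes\operatorname{End}L_\lambda=\mathcal G\mathcal A.\qquad∎$$

**Proof of Theorem A(d).** Every element of $W_N$ has one of the forms
$$w',\qquad w'b_N,\qquad w's_{N-1}w''\qquad(w',w''\in W_{N-1}).$$
By (1) and Lemma 2, their partial traces over the last factor are $n\rho(w')$, $\operatorname{tr}(b)\rho(w')$ and $\rho(w'w'')$. By induction, the character of $\rho$ depends only on $n$ and $\operatorname{tr}b=n_+-n_-$.

So $\rho$ is equivalent to the representation $\rho_0$ given by the flip and $\operatorname{diag}(1^{n_+},(-1)^{n_-})$. By (4), an invertible intertwiner conjugates one transfer matrix into the other. By (b), it carries $\mathcal G$ onto the commutant of $\rho_0$.

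Classical Schur–Weyl duality, applied to $\mathbb C^{n_+}$ and $\mathbb C^{n_-}$, gives
$$(\mathbb C^{n_+}\oplus\mathbb C^{n_-})^{\otimes N}=\bigoplus_{\mu,\nu}U_{\mu,\nu}\otimes\big(L_\mu^{\mathfrak{gl}_{n_+}}\otimes L_\nu^{\mathfrak{gl}_{n_-}}\big).$$
Here $U_{\mu,\nu}$ is the irreducible $W_N$-module of dimension $\binom N{|\mu|}f^\mu f^\nu$. This identifies the commutant with the image of $U(\mathfrak{gl}_{n_+}\oplus\mathfrak{gl}_{n_-})$. The count of eigenvalues now follows from Theorem B. ∎

**The restriction $Q^2\ne-1$ is necessary.** If $Q^2=-1$, the boundary matrix is $I+cu\beta$ with $\beta^2=0$. Formula (4) still holds with $\beta$ in place of $b$, since its proof does not use $b^2=I$. Part (b), however, can fail.

Take $N=1$, the flip on $\mathbb C^4$, and $\beta=e_{14}$. Then $\mathcal G$ is generated by $I$ and the matrices $\beta X+X\beta$, which are supported in the first row and the last column. So the middle $2\times2$ block of every element of $\mathcal G$ is scalar. The matrix $e_{23}$ commutes with $\beta$ but does not lie in $\mathcal G$.
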